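\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Bose-Einstein statistics and pair correlations of the momentum occupation numbers of the trapped Tonks-Girardeau gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the momentum correlations of all orders in the ground state of $N$ impenetrable bosons in a harmonic trap, starting from the exact wave function. At large $N$, we prove that they obey Wick's theorem for momenta $p$ much larger than the inverse radius $1/R$ of the cloud, up to any fixed multiple of the Fermi momentum. This includes the intermediate range, which neither bosonization nor short distance expansions reach. The shape of the bunching peak and the full counting statistics, shot noise included, follow in closed form. The condition $|p|R\to\infty$ is shown to be necessary. In the contact tail at fixed $N$, the Gaussian picture fails and atoms come in pairs: $p^4\langle \hat n_p\hat n_{-p}\rangle$ tends to $4N(N-1)$ in oscillator units, so that the normalized correlation between opposite momenta grows as $p^4$.
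\end{abstract}

\maketitle

\section{Introduction}

Impenetrable bosons on a line, known as the Tonks-Girardeau gas \cite{Girardeau}, are one of the few strongly correlated systems whose ground state is explicit even in a trap \cite{Review}. Their positions are distributed like those of free fermions. Their momenta are not: the mean occupation $\langle\hat n_p\rangle$ has a narrow central peak and a $p^{-4}$ tail \cite{Lenard,FFGW,MVT,OD}. Correlations between occupation numbers can also be measured in cold gases \cite{Fang,Tenart}. They are much harder to predict, since the correlation of order $k$ is an oscillatory integral of the $k$-body density matrix over all its arguments.

Most of what is known comes from two limits. At low momentum, bosonization predicts exponential statistics away from the central peak \cite{Mathey,Lovas}. For the effective field on a circle, the corresponding central limit theorem was recently proved by Bonnefont, Rajam\"aki and Vargas \cite{BRV}. At high momentum, Devillard, Chevallier, Vignolo and Albert reached the same conclusion on a ring by retaining only dilute configurations of dipoles \cite{Ring}. They conjectured it at intermediate momenta, on the basis of numerical second moments. Devillard, Benzahi, Vignolo and Albert then treated both limits in a harmonic trap \cite{Trap}. They evaluated the bosonization integrals numerically, and estimated that correlations between distinct momenta in the tail decay as the ninth power of the momentum.

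In this paper, we obtain the correlations of every order for the microscopic trapped gas, from the central peak up to any fixed multiple of the Fermi momentum $p_F$. The dipole picture of Ref.~\cite{Ring} guides the argument. What turns it into a proof, and extends it to $p\sim p_F$, is a bound on the mixed derivatives of all the density matrices that holds however their arguments cluster. These matrices are determinants with Fisher-Hartwig singularities. Their size has been studied for fixed \cite{Krasovsky} and merging \cite{ClaeysFahs,Fahs,Keles} singularities, but size alone does not control a Fourier transform at high frequency. We also compute the correlation between opposite momenta in the tail, and find that at any finite $N$ it grows instead of decaying.

Section~\ref{sec_model} sets up the model. Section~\ref{sec_corr} states and derives the results on correlations, and Sec.~\ref{sec_fcs} deduces the full counting statistics (FCS). Detection is discussed in Sec.~\ref{sec_exp} and open questions in Sec.~\ref{sec_ccl}. The estimates on the density matrices are proved in Appendixes~\ref{app_op}--\ref{app_rho}. Appendixes~\ref{app_edge} and \ref{app_tan} deal with the edges of the cloud and with the tail.

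\section{Model}
\label{sec_model}

We set $\hbar$, the mass and the trap frequency to one. The ground state is
\begin{equation}
\psi(x_1,\dots,x_N)\propto|\Delta(x)|\,e^{-\sum_i x_i^2/2},\qquad \Delta(x)=\prod_{i<j}(x_i-x_j).
\label{eq_psi}
\end{equation}
The cloud has radius $R=\sqrt{2N}$. The local Fermi momentum is $p_F(x)=\sqrt{R^2-x^2}$, and $p_F=p_F(0)$. The free fermion kernel is $K(x,y)=\sum_{j<N}\varphi_j(x)\varphi_j(y)$, with $\varphi_j$ the oscillator orbitals, and the density is $n(x)=K(x,x)$.

With $\hat\Psi$ the bosonic field, we define $\hat a_p=\int e^{-ipx}\hat\Psi(x)\,dx$ and $\hat n_p=\hat a_p^\dagger\hat a_p$, so that $\hat n_p\,dp/2\pi$ counts the atoms in $dp$. Normally ordered correlations of the $\hat a_p$ are Fourier transforms of
\begin{equation}
\rho_k(x;y)=\langle\hat\Psi^\dagger(x_1)\cdots\hat\Psi^\dagger(x_k)\hat\Psi(y_k)\cdots\hat\Psi(y_1)\rangle .
\end{equation}
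We collect the arguments in $z=(x_1,\dots,x_k,y_1,\dots,y_k)$ and call $d_j=\min_{i\ne j}|z_i-z_j|$ the distance from $z_j$ to its nearest neighbor. As in Ref.~\cite{Trap}, shot noise is left out of the normalized correlation
\begin{equation}
\mathcal G_{p,q}=\frac{\langle\hat a_p^\dagger\hat a_q^\dagger\hat a_q\hat a_p\rangle}{\langle\hat n_p\rangle\langle\hat n_q\rangle}-1 .
\end{equation}

The results involve one function of the infinite homogeneous gas. At Fermi momentum one, its density matrix is $g_1(x-y)/\pi$ and its occupation per mode is
\begin{equation}
\nu(\lambda)=\frac1\pi\int_{-\infty}^{\infty} g_1(t)\,e^{-i\lambda t}dt\ \ge0,\qquad\lambda\neq0 .
\end{equation}
It is known that $g_1(t)\simeq\rho_\infty|t|^{-1/2}$ at large $t$, where $\rho_\infty=G(3/2)^4/\sqrt2$ and $G$ is the Barnes function \cite{VT}, and that \cite{VT,OD}
\begin{equation}
\nu(\lambda)\simeq\rho_\infty\sqrt{\frac{2}{\pi|\lambda|}}\quad(\lambda\to0),\qquad
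\nu(\lambda)\simeq\frac{4}{3\pi^2\lambda^4}\quad(|\lambda|\to\infty).
\label{eq_nu}
\end{equation}

Throughout, the order $k$ is fixed. We write $X\lesssim Y$ if $X$ is at most a constant times $Y$ for $N$ large, with a constant independent of $N$ and of the positions. We write $X\asymp Y$ if this holds both ways.

\section{Correlations in momentum space}
\label{sec_corr}

Our main result is the following. Fix $B\ge1$ and let $P$ be any momentum scale such that $PR\to\infty$ and $P\le Bp_F$. Then, as $N\to\infty$, uniformly for momenta of either sign with moduli between $P/B$ and $BP$,
\begin{equation}
\langle\hat a^\dagger_{p_1}\cdots\hat a^\dagger_{p_k}\hat a_{q_k}\cdots\hat a_{q_1}\rangle
=\sum_{\sigma\in S_k}\prod_{a=1}^k C(p_a,q_{\sigma(a)})+o(\mathcal N^k),
\label{eq_wick}
\end{equation}
where
\begin{equation}
C(p,q)=\int_{-R}^{R}e^{i(p-q)x}\,\nu\Bigl(\frac{p}{p_F(x)}\Bigr)dx,\qquad \mathcal N=R\sqrt{p_F/P}\asymp C(p,p).
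\label{eq_C}
\end{equation}
The momentum modes of this pure state thus have the correlations of chaotic light.

The proof rests on four properties of $\rho_k$. We call \emph{window} an interval on which $R-|x|\asymp\Lambda$ for some $\Lambda\ge1$. On a window, $p_F(x)\asymp\kappa=\sqrt{R\Lambda}$. We use the shells $\Lambda\le R-|x|\le2\Lambda$ and the \emph{bulk} $|x|\le(1-\epsilon)R$, where constants may depend on the fixed number $\epsilon$. When all the $z_j$ lie in one window,
\begin{align}
\rho_k&\lesssim\kappa^{k/2}\Bigl|\det\frac1{x_a-y_b}\Bigr|^{1/2}\le\kappa^{k/2}\sum_{\sigma\in S_k}\prod_a|x_a-y_{\sigma(a)}|^{-1/2},\label{eq_size}\\
\Bigl|\Bigl(\prod_{j\in E}\partial_{z_j}\Bigr)\rho_k\Bigr|&\lesssim\rho_k\prod_{j\in E}\frac1{d_j}\qquad\text{for every }E\subset\{1,\dots,2k\}.\label{eq_der}
\end{align}
The second bound is the essential one. It says that $\rho_k$ varies slowly with each isolated argument, even if the others are packed at the interparticle distance. Next, uniformly in the bulk when $R\min_jd_j\to\infty$,
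\begin{equation}
\rho_k=[1+o(1)]\Bigl(\frac{\rho_\infty}{\pi}\Bigr)^k\prod_{j=1}^{2k}p_F(z_j)^{1/4}\,\Bigl|\det\frac1{x_a-y_b}\Bigr|^{1/2}.
\label{eq_fh}
\end{equation}
This is the bosonization formula, established in Ref.~\cite{Krasovsky} for macroscopic separations (see Refs.~\cite{ClaeysFahs,Keles} for smaller ones). Equations (\ref{eq_size})--(\ref{eq_fh}) are derived in Appendix~\ref{app_rho} in the form needed here.

The last property concerns bulk dipoles of size $|x_a-y_a|\lesssim1/R$ at mutual distances of order $R$. For these, uniformly,
\begin{equation}
\rho_k=\prod_a\frac{p_F(x_a)}{\pi}\,g_1\bigl(p_F(x_a)(x_a-y_a)\bigr)+o(R^k).
\label{eq_micro}
\end{equation}
Indeed, Lenard's series \cite{Lenard} reads $\rho_k=\sum_r\frac{(-2)^r}{r!}\int\det K[(x,t),(y,t)]\,d^rt$, where each $t_l$ runs over the union of the segments joining $x_a$ to $y_a$. On each segment the rescaled $K$ tends to the sine kernel, and between different segments $K=o(R)$. Hadamard's inequality bounds the $r$th term by $R^k\,\mathrm{const}^{r+1}(r+k)^{(r+k)/2}/r!$. The series therefore converges to that of a block diagonal kernel, which is the product (\ref{eq_micro}).

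For $k=1$ these properties give $g_1(t)\lesssim|t|^{-1/2}$ and $|g_1'(t)|\lesssim|t|^{-3/2}$. Hence $\nu$ is continuous away from zero and $\nu(\lambda)\lesssim|\lambda|^{-1/2}$. Together with Eq.~(\ref{eq_nu}), this shows that $C(p,p)\asymp\mathcal N$.

\subsection{Central peak}

We begin with momenta of order $1/R$, where no cancellation is needed. Set $p_a=\tau_a/R$ and $q_a=\tau'_a/R$. In the bulk, Eq.~(\ref{eq_size}) allows dominated convergence in Eq.~(\ref{eq_fh}). Appendix~\ref{app_edge} shows that the rest of the line is negligible as $\epsilon\to0$. Therefore
\begin{equation}
\frac{\langle\hat a^\dagger_{p_1}\cdots\hat a_{q_1}\rangle}{R^{2k}}\to\Bigl(\frac{\rho_\infty}{\pi}\Bigr)^k\int_{[-1,1]^{2k}}\Bigl|\det\frac1{u_a-v_b}\Bigr|^{1/2}\prod_a e^{i\tau_au_a-i\tau_a'v_a}\,[(1-u_a^2)(1-v_a^2)]^{1/8}du_a\,dv_a .
\label{eq_hydro}
\end{equation}
The integrals evaluated numerically in Ref.~\cite{Trap} are thus the exact large $N$ limits.

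By H\"older's inequality,
\[
\int|\det|^{1/2}\le4^{k/3}\Bigl(\int|\det|^{3/4}\Bigr)^{2/3}\le\mathrm{const}^k\,(k!)^{2/3}.
\]
The limiting mean occupation is nonzero, because the kernel $|u-v|^{-1/2}$ is positive definite. The normalized moments therefore grow more slowly than $k!$ at any fixed $pR$, and the condition $PR\to\infty$ in Eq.~(\ref{eq_wick}) cannot be removed.

\subsection{From the central peak to the Fermi momentum}
\label{sec_proof}

We now prove Eq.~(\ref{eq_wick}). Let $h=\pi/P$, and let $h_j\asymp h$ be half the wavelength of the plane wave attached to $z_j$. This wave changes sign under a shift by $h_j$. With $\nabla_jF=[F(z_j)-F(z_j+h_j)]/2$, we have on an interval $I=[x_-,x_+]$
\begin{equation}
\int_Ie^{\pm i\pi z_j/h_j}F\,dz_j=\int_{x_-}^{x_+-h_j}e^{\pm i\pi z_j/h_j}\,\nabla_jF\,dz_j+\frac12\Bigl(\int_{x_-}^{x_-+h_j}+\int_{x_+-h_j}^{x_+}\Bigr)e^{\pm i\pi z_j/h_j}F\,dz_j .
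\label{eq_shift}
\end{equation}
We say that the wave is \emph{trimmed} when the two end pieces are dropped. A correlation of trimmed waves is an oscillatory integral of $\nabla\rho_k$, where $\nabla=\prod_j\nabla_j$. We can now afford to take absolute values.

Let $I$ lie in a window. Set $\ell=h+1/\kappa$ and $\mathcal L=|I|/\ell$, and assume $\mathcal L\ge2B$. Cut $I$ into cells of length $\ell$, call $c_j$ the index of the cell containing $z_j$, and let $D_j=\min_{i\neq j}|c_i-c_j|$. If $D_j$ exceeds a large constant, $z_j$ stays isolated under all the shifts. For such $j$ we write $\nabla_j$ as the integral of a derivative and use Eq.~(\ref{eq_der}). For the other $j$ we bound the two terms of $\nabla_j$ separately. With Eq.~(\ref{eq_size}), the integral over a product of cells obeys
\begin{equation}
\int_{\rm cells}|\nabla\rho_k|\lesssim(\kappa\ell^3)^{k/2}\prod_{j=1}^{2k}\frac1{1+D_j}\ \sum_\sigma\prod_a\bigl(1+|c_a-c_{k+\sigma(a)}|\bigr)^{-1/2}.
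\label{eq_cell}
\end{equation}

To sum over the cells, draw an arrow from each $j$ to its nearest neighbor, breaking ties with a fixed ordering of the pairs $\{i,j\}$. Each connected component of this graph consists of one mutual pair with trees attached. We sum from the leaves inward. A vertex of a tree gives $\sum_D(1+D)^{-1}\lesssim\ln\mathcal L$. A mutual pair gives $\sum_D(1+D)^{-2}\lesssim1$, times $\mathcal L$ for its position. A graph with $r$ components thus contributes at most a constant times
\begin{equation}
(\kappa\ell^3)^{k/2}\,\mathcal L^{r}(\ln\mathcal L)^{2k-2r}.
\label{eq_graph}
\end{equation}
Since $r\le k$, we obtain
\begin{equation}
\int|\nabla\rho_k|\lesssim\bigl(|I|\sqrt{\kappa\ell}\,\bigr)^k .
\label{eq_moment}
\end{equation}
Appendix~\ref{app_edge} deduces from this bound that it suffices to treat trimmed waves in the bulk, and to let $\epsilon\to0$ at the end.

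In the bulk, $\mathcal L\to\infty$ and the right side of Eq.~(\ref{eq_moment}) is of order $\mathcal N^k$. Fix a small $\eta>0$. In units of $\mathcal N^k$, we can discard the following configurations in turn.
\begin{enumerate}
\item Graphs with $r<k$ contribute $o(1)$, by Eq.~(\ref{eq_graph}). What remains consists of $k$ mutual pairs.
\item A pair longer than $\ell/\eta$ contributes $O(\eta)$, from the tail of $\sum D^{-2}$.
\item Two pairs closer than $\eta R$ contribute $O(\eta)$, from the sum over their positions.
\item If a pair is of type $xx$ or $yy$, every $\sigma$ in Eq.~(\ref{eq_cell}) links two different pairs. This costs a factor $(\eta\mathcal L)^{-1/2}=o(1)$.
\end{enumerate}
We are left with disjoint regions $\Omega_\sigma$, in which the dipoles $(x_a,y_{\sigma(a)})$ are short and far apart. Equation (\ref{eq_cell}) for $k=1$ shows in the same way that $\nabla\prod_a\rho_1(x_a;y_{\sigma(a)})$ is carried by $\Omega_\sigma$, up to $O(\eta)$.

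It is enough to argue along subsequences on which $P/p_F$ converges. If the limit is positive, then $\ell\asymp1/R$, and Eq.~(\ref{eq_micro}) factorizes $\rho_k$ on $\Omega_\sigma$ and on its shifts. If the limit is zero, then $\ell R\to\infty$. Dipoles shorter than $\eta'\ell$ contribute $O(\sqrt{\eta'})$ at fixed $\eta$, by Eq.~(\ref{eq_size}). For the others Eq.~(\ref{eq_fh}) applies, and the determinant factorizes because $\ell/R\to0$. Taking $N\to\infty$, then $\eta'\to0$, then $\eta\to0$, we find in both cases
\begin{equation}
\int\Bigl|\nabla\Bigl[\rho_k-\sum_\sigma\prod_a\rho_1(x_a;y_{\sigma(a)})\Bigr]\Bigr|=o(\mathcal N^k).
\end{equation}
This is Wick's theorem.

It remains to compute the contraction $\int dx\,e^{i(p-q)x}\int dr\,e^{-iqr}(\nabla\rho_1)(x;x+r)$. The same steps replace $\rho_1$ by the density matrix of the homogeneous gas with Fermi momentum $p_F(x)$. The bounds on $g_1$ and $g_1'$ then extend the $r$ integral to the whole line, where it equals
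\[
\tfrac12\bigl(1-e^{-i\pi q/|p|}\bigr)\,\nu\bigl(q/p_F(x)\bigr).
\]
If $(p-q)R$ stays bounded, then $q/p\to1$, the prefactor tends to one, and we recover $C(p,q)$. If $|p-q|R\to\infty$, the contraction and $C(p,q)$ are both $o(\mathcal N)$, by the Riemann-Lebesgue lemma in the variable $x/R$. The part of $C$ outside the bulk is $O(\epsilon\mathcal N)$. This completes the proof of Eq.~(\ref{eq_wick}).

For $k=2$ we obtain the whole bunching peak. If $|p|/p_F\to\lambda>0$ and $(p-q)R\to\tau$,
\begin{equation}
\mathcal G_{p,q}\to\Bigl[\frac{F_\lambda(\tau)}{F_\lambda(0)}\Bigr]^2,\qquad F_\lambda(\tau)=\frac1{2\pi}\int_{-1}^1\cos(\tau u)\,\nu\Bigl(\frac{\lambda}{\sqrt{1-u^2}}\Bigr)du .
\label{eq_peak}
\end{equation}
The height is always one, but the shape depends on the momentum. By Eq.~(\ref{eq_nu}), it interpolates between two profiles of the form
\begin{equation}
\bigl[\Gamma(\mu+1)\,(2/|\tau|)^{\mu}J_\mu(|\tau|)\bigr]^2 ,
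\end{equation}
with $J_\mu$ a Bessel function. One has $\mu=3/4$ for $1/R\ll|p|\ll p_F$ and $\mu=5/2$ for $\lambda\to\infty$. The second peak is wider because fast atoms come from the dense center of the cloud. Outside the peak, and in particular for $q=-p$, Eq.~(\ref{eq_wick}) gives $\mathcal G_{p,q}\to0$.

\subsection{High momentum regime}

The situation is different when $p\to\infty$ at fixed $N\ge2$. Define
\begin{equation}
\Pi(x,y)=K\,\partial_x\partial_yK-\partial_xK\,\partial_yK .
\label{eq_Pi}
\end{equation}
The mean occupation obeys $p^4\langle\hat n_p\rangle\to\mathcal C_N=4\int\Pi(x,x)\,dx$ \cite{MVT,VM}, with $\mathcal C_N\simeq64R^5/(45\pi^2)$ at large $N$ \cite{OD}. We show in Appendix~\ref{app_tan} that, for every fixed $Q$,
\begin{equation}
\lim_{p\to\infty}p^4\langle\hat n_p\hat n_{Q-p}\rangle=\mathcal P(Q)=4\iint e^{iQ(x-y)}\,\Pi(x,y)\,dx\,dy,\qquad\mathcal P(0)=4N(N-1).
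\label{eq_pair}
\end{equation}
Fourier inversion gives $\int\mathcal P(Q)\,dQ/2\pi=\mathcal C_N$. Given an atom at $p$, the limiting conditional density of the other atoms around $-p$ therefore integrates to exactly one. This is the pair interpretation of the contact, familiar from Fermi gases \cite{Tan}. It implies
\begin{equation}
\lim_{p\to\infty}\frac{\mathcal G_{p,-p}}{p^4}=\frac{4N(N-1)}{\mathcal C_N^2}\simeq\frac{2025\,\pi^4}{8192}\,\frac{1}{Np_F^4},
\label{eq_growth}
\end{equation}
where the last form holds at large $N$.

The $p^{-9}$ estimate of Ref.~\cite{Trap} thus does not apply on the anti-diagonal at any finite $N$. That estimate retains the singularities of $\rho_2$ in $x_a-y_b$, whereas Eq.~(\ref{eq_pair}) comes from the cusps $|x_1-x_2|\,|y_1-y_2|$. The factor $1/N$ reconciles Eq.~(\ref{eq_growth}) with Eq.~(\ref{eq_wick}): the limits $N\to\infty$ and $p/p_F\to\infty$ do not commute.

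\section{Full counting statistics}
\label{sec_fcs}

Equations (\ref{eq_wick}) and (\ref{eq_hydro}) give a sharp criterion for exponential statistics. For any sequence of momenta with $|p|\lesssim p_F$,
\begin{equation}
\frac{\langle(\hat a_p^\dagger)^k\hat a_p^k\rangle}{\langle\hat n_p\rangle^k}\to k!\ \text{ for all }k\qquad\text{if and only if}\qquad|p|R\to\infty .
\end{equation}

When $|p|/p_F\to\lambda>0$, a mode holds a finite number of atoms and shot noise matters. It is included exactly, because normally ordered moments are the factorial moments of the counts. Take first the normalized mode $e^{ipx}/\sqrt{2R}$ on $[-R,R]$. By Appendix~\ref{app_edge}, this truncation does not affect Eq.~(\ref{eq_wick}). The factorial moments of its occupation tend to $k!\,\bar\nu^k$, with $\bar\nu=\pi F_\lambda(0)$. They satisfy Carleman's condition, so
\begin{equation}
\mathrm{Prob}(j\text{ atoms})\to\frac{\bar\nu^{\,j}}{(1+\bar\nu)^{j+1}} .
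\end{equation}
This Bose-Einstein law was proposed for the tail in Ref.~\cite{Trap}. It holds at every $\lambda>0$.

A detector counts instead the number $\mathcal M$ of atoms in a bin $[p,p+b/R]$. Integrating Eq.~(\ref{eq_wick}) over the bin gives
\begin{equation}
\langle\mathcal M(\mathcal M-1)\cdots(\mathcal M-k+1)\rangle\to\int_{[0,b]^k}\sum_\sigma\prod_aF_\lambda(\tau_a-\tau_{\sigma(a)})\,d^k\tau .
\end{equation}
The right side is at most $k!\,[bF_\lambda(0)]^k$, so these moments also determine the limit. They are those of the boson, or permanental, point process with kernel $F_\lambda$ \cite{Macchi}. Hence, for $0\le t\le1$,
\begin{equation}
\langle t^{\mathcal M}\rangle\to\frac1{\det[1+(1-t)\hat F_\lambda]},
\label{eq_fredholm}
\end{equation}
where $\hat F_\lambda$ has kernel $F_\lambda(\tau-\tau')$ on $[0,b]$. The same argument applies to joint moments. Bins at momenta of order $p_F$ whose separations are much larger than $1/R$ have asymptotically independent counts.

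\section{Experimental considerations}
\label{sec_exp}

Suppose that each atom is detected independently with probability $\eta_d$. The $k$th factorial moment is then multiplied by $\eta_d^k$. Equation (\ref{eq_fredholm}) holds with $\eta_d\hat F_\lambda$ in place of $\hat F_\lambda$, and Eqs.~(\ref{eq_peak}) and (\ref{eq_growth}) are unchanged. Resolving the bunching peak requires a momentum resolution of order $\hbar/R$.

The pair signal favors small samples. Extrapolating Eq.~(\ref{eq_growth}) gives $\mathcal G_{p,-p}\approx24\,(p/p_F)^4/N$, which is of order one for $p\sim N^{1/4}p_F$. This crossover scale is only an indication, since we have not shown that Eq.~(\ref{eq_growth}) is uniform in $N$.

\section{Conclusion and perspectives}
\label{sec_ccl}

We have derived the momentum statistics of the trapped Tonks-Girardeau gas from its exact ground state. They are non-Gaussian for $p\sim1/R$. They become those of chaotic light as soon as $|p|R\to\infty$, and remain so up to any fixed multiple of $p_F$, with a covariance fixed by the momentum distribution of the homogeneous gas. In the far tail of a finite system, atoms come in pairs of nearly opposite momenta.

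A formula uniform across the onset of pairing remains to be found. We have not treated joint correlations between momenta of different orders of magnitude, finite temperature or finite repulsion. For the Lieb-Liniger gas, the counting of Sec.~\ref{sec_proof} suggests that the main task is to find an analog of Eq.~(\ref{eq_der}).

\appendix

\section{Density matrices and orthogonal polynomials}
\label{app_op}

This appendix collects exact identities. Let $m=N-k\ge2$. Following a classical device \cite{Lenard,CFWW}, we move the singularities off the real axis. For $\delta>0$, let $\zeta_\alpha$, $\alpha=1,\dots,4k$, be the points $\zeta_j=z_j+i\delta$ and their conjugates. Define
\begin{equation}
w(t)=e^{-t^2}\prod_{j=1}^{2k}|t-\zeta_j|,\qquad
H_\delta=\frac{e^{-\sum_\alpha\zeta_\alpha^2/4}}{\prod_{j=m}^{N-1}(\sqrt\pi\,j!/2^j)}\ \frac1{m!}\int\Delta(t)^2\prod_{l=1}^mw(t_l)\,dt_l .
\label{eq_H}
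\end{equation}
Equation (\ref{eq_psi}) gives $\rho_k=|\Delta(x)\Delta(y)|\,H_0$. In Appendixes~\ref{app_op}--\ref{app_rho}, brackets denote averages over the $t_l$ with the weight in Eq.~(\ref{eq_H}). We set $S(\zeta)=\sum_l(\zeta-t_l)^{-1}$ and $Y(\zeta)=\zeta-\langle S(\zeta)\rangle$, so that
\begin{equation}
\partial_{\zeta_\alpha}\ln H_\delta=-\tfrac12Y(\zeta_\alpha).
\label{eq_dH}
\end{equation}

Let $P_j$ be the orthonormal polynomials of $w$, with leading coefficients $\gamma_j$. Set $\gamma=\gamma_{m-1}/\gamma_m$, $\mathbf P=\sqrt\gamma\,(P_m,P_{m-1})^T$ and $\Phi=\sqrt w\,\mathbf P$. We write $\sigma_3=\mathrm{diag}(1,-1)$, $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mathbf v\wedge\mathbf v'=\mathbf v^TJ\mathbf v'$. The Christoffel-Darboux kernel is $\mathcal K(t,t')=\mathbf P(t)\wedge\mathbf P(t')/(t-t')$, and the density of the $t_l$ is $\varrho=\Phi'\wedge\Phi$. The central object is the traceless matrix
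\begin{equation}
M(\zeta)=\frac{\sigma_3}2-\int\frac{\Phi(t)\Phi(t)^TJ}{\zeta-t}\,dt .
\label{eq_M}
\end{equation}
With $\mathbf Q(\zeta)=\int\mathbf P\,w\,dt/(\zeta-t)$, orthogonality gives $\mathbf P\wedge\mathbf Q=1$ and $M+\frac12=\mathbf P(J\mathbf Q)^T$. Hence $M^2=1/4$.

Let $v=-w'/w$. Integration by parts gives $P_j'(t)=\int\mathcal K(t,t')P_j(t')v(t')w(t')dt'$ for $j=m,m-1$. Adding and subtracting $v(t)$ yields the ladder relation $\Phi'=A\Phi$, which is also obeyed by $\mathbf Q/\sqrt w$ \cite{Ladder}. For our weight,
\begin{equation}
M'=[A,M],\qquad A(\zeta)=-\zeta\sigma_3+2\gamma J+\frac12\sum_\beta\frac{M(\zeta_\beta)}{\zeta-\zeta_\beta},\qquad 4\gamma^2=R^2-\sum_\beta M_{11}(\zeta_\beta).
\label{eq_lax}
\end{equation}
The last identity is the coefficient of $t^{m-1}$ in the relation for $P_m'$.

The cumulants of $S$ of order $r\ge2$ are given by the determinantal formula \cite{BE}
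\begin{equation}
\langle S(\xi_1)\cdots S(\xi_r)\rangle_c=-\frac1r\sum_{\sigma\in S_r}\frac{\mathrm{Tr}\,[M(\xi_{\sigma(1)})\cdots M(\xi_{\sigma(r)})]}{(\xi_{\sigma(1)}-\xi_{\sigma(2)})\cdots(\xi_{\sigma(r)}-\xi_{\sigma(1)})}-\frac{\delta_{r,2}}{2(\xi_1-\xi_2)^2}.
\label{eq_cum}
\end{equation}
For $r=2$ this equals $\det[M(\xi_1)-M(\xi_2)]/(\xi_1-\xi_2)^2$. The limits $\xi_1\to\xi_2$ and $\xi_1\to\infty$ give
\begin{equation}
\langle S(\zeta)^2\rangle_c=\det M'(\zeta),\qquad\Bigl\langle S(\zeta)\sum_lt_l\Bigr\rangle_c=M_{11}(\zeta)-\frac12 .
\label{eq_cov}
\end{equation}
Finally, integration by parts in each $t_l$ gives the loop equation $\langle S(\zeta)^2\rangle=\langle\sum_lv(t_l)/(\zeta-t_l)\rangle$ \cite{Johansson}. With $s(\zeta)=\sqrt{\zeta^2-R^2}\sim\zeta$, it reads
\begin{equation}
Y^2=s^2-\det M'+\frac12\sum_\beta\frac{Y(\zeta)-Y(\zeta_\beta)}{\zeta-\zeta_\beta}.
\label{eq_loop}
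\end{equation}

\section{Uniform bound on the matrix $M$}
\label{app_M}

Let all the $z_j$ lie in one window, possibly coinciding. Note that $\kappa\Lambda\ge\sqrt R\to\infty$ and $R/\kappa^2=1/\Lambda$. We compare $M$ with
\[
M_0=-\frac{A_0}{2s},\qquad A_0=-\zeta\sigma_3+RJ .
\]
To obtain bounds that are uniform near the edges, we use an adapted norm. Let $O$ have columns $(1,1)^T/\sqrt2$ and $(-1,1)^T/\sqrt2$. Set $\theta=|(\zeta_1-R)/(\zeta_1+R)|^{1/2}$ and $U=\mathrm{diag}(\theta^{1/2},\theta^{-1/2})\,O^{-1}$. Then
\[
UA_0U^{-1}=\begin{pmatrix}0&\theta(\zeta+R)\\ (\zeta-R)/\theta&0\end{pmatrix}.
\]
We denote by $|\mathbf v|$ the Euclidean norm of $U\mathbf v$ and by $\|X\|$ the operator norm of $UXU^{-1}$. Since $\det U=1$, we have $|\mathbf v\wedge\mathbf v'|\le|\mathbf v||\mathbf v'|=\|\mathbf v\mathbf v'^TJ\|$.

Let $\mathcal D_r$ be the union of the disks of radius $r\delta$ around the $\zeta_\alpha$, and let $\kappa_\delta=|s(\zeta_1)|\gtrsim\kappa$. On $\mathcal D_{3/4}$ we have $|\zeta\pm R|\asymp|\zeta_1\pm R|$, and the argument of $s$ stays away from $0$ and $\pi$. Thus
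\begin{equation}
\|A_0\|\asymp|s|\asymp|\mathrm{Im}\,s|\asymp\kappa_\delta,\qquad\|M_0\|\lesssim1,\qquad\|\sigma_3\|,\ \|J\|\lesssim R/\kappa .
\end{equation}
For $\delta\le\Lambda$, we have $\kappa_\delta\asymp\kappa$ and the norms for different $\delta$ are equivalent.

We claim that, for $\delta_0=L/\kappa$ with a large enough constant $L$,
\begin{align}
\|M\|&\lesssim1\ \text{ on }\mathcal D_{3/4}&&(\delta\ge\delta_0),\label{eq_Ma}\\
\|M(\zeta_\alpha)-M_0(\zeta_\alpha)\|&\lesssim(\kappa\Lambda)^{-1}+(\kappa\delta)^{-2}&&(\delta_0\le\delta\le\Lambda),\label{eq_Mb}\\
\|TM(\zeta_\alpha)T^{-1}\|&\lesssim1&&(0<\delta\le\delta_0),\label{eq_Mc}
\end{align}
where $T$ is a diagonal matrix independent of $\alpha$.

\subsection{Above the interparticle distance}

Let $\mu(\delta)=\max_\alpha\|M(\zeta_\alpha)-M_0(\zeta_\alpha)\|$. This function is continuous, and it vanishes as $\delta\to\infty$ because both matrices tend to $\sigma_3/2$. Suppose that $\mu(\delta)\le1/4$. The imaginary part of Eq.~(\ref{eq_M}) gives
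\begin{equation}
\delta\int\frac{|\Phi(t)|^2}{|t-\zeta_\alpha|^2}\,dt\le2\|M(\zeta_\alpha)\|\lesssim1 .
\label{eq_herglotz}
\end{equation}
The same integral bounds $\|M(\zeta)-M(\zeta_\alpha)\|$ on the disk of radius $3\delta/4$, up to a constant. This gives Eq.~(\ref{eq_Ma}) at this value of $\delta$.

Since $M_{11}=\frac12\mathrm{Tr}(\sigma_3M)=O(R/\kappa)$, the last identity in Eq.~(\ref{eq_lax}) gives $\|(2\gamma-R)J\|\lesssim1/\Lambda$. We rewrite the first identity as
\begin{equation}
-2s\,[M_0,M]=M'-\frac12\sum_\beta\frac{[M(\zeta_\beta),M(\zeta)]}{\zeta-\zeta_\beta}-(2\gamma-R)[J,M].
\label{eq_comm}
\end{equation}
Each numerator in the sum vanishes at $\zeta_\beta$. By Cauchy's estimates, the right side is $O(1/\delta+1/\Lambda)$ on $\mathcal D_{1/2}$.

Decompose $M=cM_0+M_\perp$, where $M_\perp=[M_0,[M_0,M]]$ anticommutes with $M_0$. From $M^2=M_0^2=1/4$ we get $c^2=1+O(\|M_\perp\|^2)$. When the commutator is small, therefore,
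\begin{equation}
M=\pm M_0+O(\|[M_0,M]\|).
\label{eq_stab}
\end{equation}
The sign is $+$ at the centers of the disks, because $\mu\le1/4$ and $\|M_0\|\ge1/2$. It is $+$ on all of $\mathcal D_{1/2}$ by continuity. Hence
\[
\|M-M_0\|\lesssim(\kappa\delta)^{-1}+(\kappa\Lambda)^{-1}\quad\text{on }\mathcal D_{1/2}.
\]
For $L$ and $N$ large and $\delta\ge\delta_0$, we have shown that $\mu\le1/4$ implies $\mu\le1/8$. By continuity from $\delta=\infty$, the assumption holds for all $\delta\ge\delta_0$. This proves Eq.~(\ref{eq_Ma}).

For $\delta\le\Lambda$, insert $M=M_0+O(1/\kappa\delta)$ in the right side of Eq.~(\ref{eq_comm}) at $\zeta=\zeta_\alpha$. By Cauchy's estimates, the error contributes $O(1/\kappa\delta^2)$. The terms containing only $M_0$ are $O(1/\Lambda)$, because $\|M_0'\|\lesssim1/\Lambda$ and
\[
\frac{[M_0(\zeta_\beta),M_0(\zeta)]}{\zeta-\zeta_\beta}=-\frac{[A_0(\zeta_\beta),\sigma_3]}{4s(\zeta)s(\zeta_\beta)} .
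\]
Equation (\ref{eq_stab}) now gives Eq.~(\ref{eq_Mb}).

\subsection{Below the interparticle distance}

We mark quantities at $\delta_0$ with a tilde and compare the two weights, in the spirit of Korous's method \cite{Szego}. For real $t$ within $\delta_0$ of some $z_j$, we have $\|\tilde A(t)\|\lesssim\kappa$. By Gr\"onwall's lemma, $|\tilde\Phi|$ varies by a bounded factor on each such interval. Equation (\ref{eq_herglotz}) then gives $|\tilde\Phi|\lesssim1$ there, and so
\begin{equation}
\tilde\varrho(t)\lesssim\kappa\qquad(|t-z_j|\le\delta_0).
\label{eq_dens}
\end{equation}

A real polynomial $f$ of degree less than $m$ obeys $f^2\tilde w\le\tilde\varrho\int f^2\tilde w$. For a small constant $c$, the points within $c\delta_0$ of the $z_j$ thus carry at most half of $\int f^2\tilde w$. Elsewhere $w\gtrsim\tilde w$, and $w\le\tilde w$ everywhere. Therefore
\begin{equation}
\int f^2w\asymp\int f^2\tilde w\qquad(\deg f<m).
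\label{eq_equiv}
\end{equation}
The definition of $w$ also gives
\begin{equation}
0\le1-\frac w{\tilde w}\le\sum_j\frac{\delta_0^2}{|t-\tilde\zeta_j|^2},\qquad
\frac{w/\tilde w}{|t-\zeta_\alpha|}\le\frac1{|t-\tilde\zeta_\alpha|},\qquad
\Bigl|\frac{w/\tilde w}{\zeta_\alpha-t}-\frac1{\tilde\zeta_\alpha-t}\Bigr|\lesssim\sum_j\frac{\delta_0}{|t-\tilde\zeta_j|^2},
\label{eq_elem}
\end{equation}
where the third inequality follows from the first two.

Define $\mathbf E(t)=\int\mathcal K(t,t')\tilde{\mathbf P}(t')[\tilde w(t')-w(t')]\,dt'$, which has degree less than $m$. By orthogonality,
\[
\tilde{\mathbf P}+\mathbf E=T\mathbf P,\qquad T=\sqrt{\tilde\gamma/\gamma}\ \mathrm{diag}\bigl(\tilde\gamma_m/\gamma_m,\ \gamma_{m-1}/\tilde\gamma_{m-1}\bigr),\qquad\det T=1 .
\]
Moreover, $\int f\,\mathbf E\,w=\int f\,\tilde{\mathbf P}(\tilde w-w)$ whenever $\deg f<m$. We take for $f$ the components of $U\mathbf E$. The Cauchy-Schwarz inequality and Eqs.~(\ref{eq_herglotz}), (\ref{eq_equiv}) and (\ref{eq_elem}) give
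\[
\int|\mathbf E|^2\tilde w\lesssim\int|\tilde\Phi|^2(1-w/\tilde w)^2\lesssim\delta_0 .
\]
Since $T$ is diagonal with determinant one,
\[
TM(\zeta_\alpha)T^{-1}=\frac{\sigma_3}2-\int\frac{(\tilde{\mathbf P}+\mathbf E)(\tilde{\mathbf P}+\mathbf E)^TJ}{\zeta_\alpha-t}\,w\,dt .
\]
We estimate this with Eqs.~(\ref{eq_herglotz}) and (\ref{eq_elem}). The part without $\mathbf E$ differs from $\tilde M(\tilde\zeta_\alpha)$ by $O(1)$. The terms linear in $\mathbf E$ are $O(\delta_0^{1/2}\delta_0^{-1/2})$ by Cauchy-Schwarz. The quadratic term is $O(\delta_0/\delta_0)$. This proves Eq.~(\ref{eq_Mc}).

Conjugation by $T$ changes neither traces nor diagonal entries. For all $0<\delta\le\Lambda$, we conclude that $|M_{11}(\zeta_\alpha)|\lesssim R/\kappa$. We also conclude that the traces in Eq.~(\ref{eq_cum}) are bounded whenever the $\xi_i$ are among the $\zeta_\alpha$.

\section{Bounds on the density matrices}
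\label{app_rho}

\subsection{Size}

Let $\delta\ge\delta_0$ and $\zeta\in\mathcal D_{1/2}$. By Eq.~(\ref{eq_Ma}), $\det M'=O(\delta^{-2})$. The difference quotients in Eq.~(\ref{eq_loop}) obey
\[
\Bigl|1+\int\frac{\varrho(t)\,dt}{(\zeta-t)(\zeta_\beta-t)}\Bigr|\le\frac12\Bigl[\frac{\mathrm{Im}\,Y(\zeta)}{\mathrm{Im}\,\zeta}+\frac{\mathrm{Im}\,Y(\zeta_\beta)}{\mathrm{Im}\,\zeta_\beta}\Bigr].
\]
Thus $Y_*=\sup_{\mathcal D_{1/2}}|Y|$ satisfies $Y_*^2\lesssim\kappa_\delta^2+Y_*/\delta+\delta^{-2}$, so that $Y_*\lesssim\kappa_\delta$. The imaginary parts of $Y$ and $s$ have the same sign, hence $|Y+s|\gtrsim\kappa_\delta$. It follows that $Y=s+O(1/\delta)$. Inserting this once more in Eq.~(\ref{eq_loop}) and writing $s_\alpha=s(\zeta_\alpha)$, we get
\begin{equation}
Y(\zeta_\alpha)=s_\alpha+\frac1{4s_\alpha}\sum_\beta\frac{s_\alpha-s_\beta}{\zeta_\alpha-\zeta_\beta}+O\Bigl(\frac1{\kappa\delta^2}\Bigr),
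\label{eq_Y}
\end{equation}
where quotients at coinciding points are derivatives.

Set $\zeta=\frac R2(\chi+1/\chi)$ with $|\chi|<1$. Then $d\zeta/s=-d\chi/\chi$, and the quotient in Eq.~(\ref{eq_Y}) is $(1+\chi_\alpha\chi_\beta)/(1-\chi_\alpha\chi_\beta)$. Integrating Eq.~(\ref{eq_dH}) from $\delta=\infty$ gives
\[
H_\delta=Z_N\,e^{O(1/\kappa\delta)}\prod_\alpha\Bigl[|\chi_\alpha|^{k/2}e^{-\frac12\mathrm{Re}\int_R^{\zeta_\alpha}s}\Bigr]\prod_{\alpha,\beta}|1-\chi_\alpha\chi_\beta|^{-1/8}.
\]
The constant is fixed at $\delta\to\infty$, where $w\simeq\delta^{2k}e^{-t^2}$ and $\int_R^\zeta s=\zeta^2/2-N/2-N\ln(2\zeta/R)+o(1)$. With Stirling's formula,
\[
Z_N=\frac{(R/2)^{2km}e^{-kN}}{\prod_{j=m}^{N-1}(\sqrt\pi\,j!/2^j)}=(2\pi)^{-k}(R/2)^{-k^2}[1+O(1/N)].
\]

Now let $\delta\le c\Lambda$ with $c$ small. Then $1-|\chi_j|\lesssim\delta/\kappa$ and $|\chi_i-\bar\chi_j|\gtrsim\kappa/R$. We use the identities
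\[
|1-\chi_i\chi_j|^2=|\chi_i-\bar\chi_j|^2+(1-|\chi_i|^2)(1-|\chi_j|^2),\qquad
|\zeta_i-\bar\zeta_j|=\frac{R\,|\chi_i-\bar\chi_j|\,|1-\chi_i\bar\chi_j|}{2|\chi_i\chi_j|}
\]
to obtain
\begin{equation}
H_\delta=\frac{e^{O(1/\kappa\delta+\delta/\Lambda)}}{(2\pi)^k}\prod_{j=1}^{2k}e^{\int_0^\delta\mathrm{Im}\,s(z_j+iy)dy}\prod_{i,j=1}^{2k}|z_i-z_j+2i\delta|^{-1/4}.
\label{eq_Hdelta}
\end{equation}

Finally, $H_0\asymp H_{\delta_0}$. The upper bound follows from $w\le\tilde w$. For the lower bound, Jensen's inequality gives $\ln(H_0/H_{\delta_0})\ge-k\delta_0^2+\int\tilde\varrho\ln(w/\tilde w)$, and we treat each factor of $w/\tilde w$ separately. The region $|t-z_j|\le\delta_0$ contributes $O(1)$ by Eq.~(\ref{eq_dens}). The rest is bounded by a constant times $\delta_0^2\int\tilde\varrho/|t-\tilde\zeta_j|^2\le\delta_0|\tilde Y(\tilde\zeta_j)|\lesssim1$. Hence
\begin{equation}
H_0\asymp\kappa^{k/2}\prod_{i<j}\bigl(|z_i-z_j|+1/\kappa\bigr)^{-1/2}.
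\label{eq_two}
\end{equation}
Cauchy's determinant identity turns this into Eq.~(\ref{eq_size}).

\subsection{Derivatives}

A mixed derivative of $\ln H_\delta$ in two or more distinct variables $z_j$, $j\in E$, is the joint cumulant of the $\mathrm{Re}\,S(\zeta_j)$. In Eq.~(\ref{eq_cum}) the traces are bounded, and each denominator is at least $\prod_{j\in E}d_j$ in modulus. We may let $\delta\to0$ by dominated convergence, since every pole $1/(\zeta_j-t_l)$ is compensated by a factor of the weight. Thus
\begin{equation}
\Bigl|\Bigl(\prod_{j\in E}\partial_{z_j}\Bigr)\ln H_0\Bigr|\lesssim\prod_{j\in E}d_j^{-1}\quad(|E|\ge2),\qquad|\partial_{z_i}\partial_{z_j}\ln H_0|\lesssim|z_i-z_j|^{-2}\quad(i\ne j).
\label{eq_mixed}
\end{equation}

For the first derivatives $u_j=\partial_{z_j}\ln H_\delta$, we start with their sum. Equation (\ref{eq_dH}) and a translation of the $t_l$ give two expressions for it,
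\[
u=\sum_ju_j=-\frac12\sum_\alpha Y(\zeta_\alpha)=-2\Bigl\langle\sum_lt_l\Bigr\rangle-\sum_jz_j .
\]
We differentiate the second with Eq.~(\ref{eq_cov}). Since $(M_0)_{11}=s'/2$ and $\sum_\alpha\partial_\delta\zeta_\alpha=0$,
\[
\partial_\delta\Bigl[u+\frac12\sum_\alpha s_\alpha\Bigr]=-\sum_\alpha(\partial_\delta\zeta_\alpha)\,(M-M_0)_{11}(\zeta_\alpha).
\]
At $\delta=\Lambda$ the bracket is $O(1/\Lambda)$, because $Y=s+O(1/\delta)$. By Eqs.~(\ref{eq_Mb}) and (\ref{eq_Mc}), its variation down to $\delta=0$ is at most of order
\[
\frac R\kappa\Bigl[\delta_0+\int_{\delta_0}^\Lambda\Bigl(\frac1{\kappa\Lambda}+\frac1{\kappa^2\delta^2}\Bigr)d\delta\Bigr]\lesssim\frac1\Lambda .
\]
At $\delta=0$ the $s_\alpha$ cancel in pairs. Therefore $u=O(1/\Lambda)$ there.

Now move $z_j$ by up to $d_j/2$ toward its nearest neighbor. It stays in the window. By Eq.~(\ref{eq_mixed}), each $u_i$ with $i\ne j$ changes by $O(1/d_j)$. So does $u_j=u-\sum_{i\neq j}u_i$, since $d_j\lesssim\Lambda$. During the move, $\ln H_0$ changes by $O(1)$, by Eq.~(\ref{eq_two}). The mean value theorem then gives $|u_j|\lesssim1/d_j$.

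The first bound in Eq.~(\ref{eq_mixed}) therefore holds for every nonempty $E$. It also holds for $\ln|\Delta(x)\Delta(y)|$, by direct differentiation. Expanding a mixed derivative of $e^{\ln\rho_k}$ over the partitions of $E$ proves Eq.~(\ref{eq_der}).

\subsection{Separated points in the bulk}

Theorem 1 of Ref.~\cite{Krasovsky}, with all exponents equal to $1/2$, states in our normalization that
\[
\mathcal E(z)=\ln H_0-\ln\Bigl[(\rho_\infty/\pi)^k\prod_jp_F(z_j)^{1/4}\prod_{i<j}|z_i-z_j|^{-1/2}\Bigr]
\]
tends to zero when the $z_j/\sqrt{2m}$ are fixed distinct points of $(-1,1)$. The bound on $u_j$ makes this convergence locally uniform.

Consider ordered points in the bulk with separations at least $d$, where $Rd\to\infty$. We may assume $d=o(R)$. Choose $\delta=\sqrt{d/R}$, so that $1/R\ll\delta\ll d$, and write
\[
\ln H_0=\ln H_\delta-\sum_j\int_0^\delta\mathrm{Im}\,Y(z_j+i\delta')\,d\delta',
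\]
with $Y$ taken for the weight at $\delta'$. By Eq.~(\ref{eq_cum}), the derivative of the $j$th integrand with respect to $z_i$, $i\ne j$, is $O(|z_i-z_j|^{-2})$. Moving all the other points away from $z_j$, to the two ends of the window, thus changes the $j$th integral by $O(\delta/d)$. Together with Eq.~(\ref{eq_Hdelta}), this shows that $\mathcal E=\sum_je_j(z_j)+o(1)$ uniformly, for some $N$-dependent functions $e_j$ of one variable.

Let $z_j$ range over a slightly smaller window, with the other points at fixed distinct positions outside it, in units of $R$. Krasovsky's theorem shows that $e_j$ is constant there up to $o(1)$. Applied to one configuration inside the smaller window, it shows that the constants add up to $o(1)$. Hence $\mathcal E\to0$ uniformly on the smaller window. Since $\epsilon$ is arbitrary, Eq.~(\ref{eq_fh}) follows.

\section{Contribution of the edges of the cloud}
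\label{app_edge}

The previous estimates require all the points to lie in one window. We combine different windows by means of a norm. For square integrable $f$, set $\hat a(f)=\int\bar f\,\hat\Psi$ and
\begin{equation}
\|f\|_*^{2k}=\|\hat a^\dagger(f)^k\psi\|^2=\sum_{j=0}^k\binom kj^2(k-j)!\,\|f\|_2^{2(k-j)}\,\|\hat a(f)^j\psi\|^2 .
\label{eq_star}
\end{equation}
For finitely many modes, antinormally ordered moments are moments of the positive Husimi distribution. Hence $\|f\|_*$ is the $L^{2k}$ norm of a random variable linear in $f$, and it obeys the triangle inequality. The polarization identity
\[
\prod_a\hat a(f_a)=\frac1{2^kk!}\sum_{\varepsilon_a=\pm1}\varepsilon_1\cdots\varepsilon_k\ \hat a\Bigl(\sum_a\varepsilon_af_a\Bigr)^k
\]
and homogeneity give $\|\hat a(f_1)\cdots\hat a(f_k)\psi\|\lesssim\prod_a\|f_a\|_*$. By Cauchy-Schwarz, any correlation of order $k$ is bounded by a constant times the product of the $2k$ norms.

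For an interval $I$ in a window and $|p|\asymp P$, we have
\begin{equation}
\|e^{ipx}\mathbf 1_I\|_*^2\lesssim|I|\,\bigl[1+\sqrt{\kappa\min(h,|I|)}\,\bigr].
\label{eq_norm}
\end{equation}
With $|I|$ in place of the minimum, this holds for every $p$, by Eqs.~(\ref{eq_size}) and (\ref{eq_star}). That covers the case $\mathcal L<2B$ and the end pieces in Eq.~(\ref{eq_shift}). Trimmed waves are covered by Eq.~(\ref{eq_moment}) at orders $j\le k$.

A shell of width $\Lambda$ thus has norm $O(\sqrt{\mathcal N\Lambda/R})$. We sum over dyadic shells. The region $1\le R-|x|\le\epsilon R$ has norm $O(\sqrt{\epsilon\mathcal N})$ and the bulk has norm $O(\sqrt{\mathcal N})$, with constants independent of $\epsilon$. The end pieces of the bulk have norm $o(\sqrt{\mathcal N})$, since $h\ll R$. For the central peak no trimming is needed, and the same shell estimates hold with $\mathcal N=R^2$.

For $|x|>R-1$ we use only the density. Since $\rho_k(x;x)=\det K(x_a,x_b)\le\prod_an(x_a)$,
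\begin{equation}
\|\hat a(f_1)\cdots\hat a(f_k)\psi\|\le\prod_a\int|f_a|\sqrt n .
\label{eq_crude}
\end{equation}
Mehler's formula at inverse temperature $1/R$ gives
\[
n(x)\le\sum_{j\ge0}e^{(N-j-1/2)/R}\varphi_j(x)^2\lesssim\sqrt R\,e^{-(x^2-R^2)\tanh(1/2R)} .
\]
The region $R-1<|x|<R+\sqrt R$, or any part of it, therefore has squared norm $O(\sqrt R)=o(\mathcal N)$. Beyond it, $\int\sqrt n$ is smaller than any power of $1/R$, while the other factors in Eq.~(\ref{eq_crude}) grow at most polynomially.

Restricting all the waves to the bulk and trimming them thus changes a correlation by $[O(\sqrt\epsilon)+o(1)]\,\mathcal N^k$, as used in Sec.~\ref{sec_corr}.

\section{Pair correlations in the contact regime}
\label{app_tan}

Here $N$ is fixed. Let $t$ denote the coordinates of $N-2$ atoms, and write
\[
\psi=|x_1-x_2|\,f(x_1)f(x_2)\,\phi(t),\qquad f(x)=e^{-x^2/2}\prod_l|x-t_l| .
\]
In center of mass and relative coordinates, for $2p\ne Q$,
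\[
\langle\hat n_p\hat n_{Q-p}\rangle=N(N-1)\int dt\,\phi(t)^2\Bigl|\int e^{-i(p-Q/2)r}\,|r|\,\Xi(r)\,dr\Bigr|^2,\qquad
\Xi(r)=\int e^{-iQx}f(x+\tfrac r2)f(x-\tfrac r2)\,dx .
\]
Up to a phase, $\Xi$ is the convolution of two Lipschitz functions with Gaussian decay. It is therefore twice continuously differentiable. The functions $\Xi'$ and $r\Xi''$ are integrable, with norms bounded by a polynomial in $t$. We have
\[
(|r|\Xi)''=2\Xi(0)\,\delta(r)+2\,\mathrm{sgn}(r)\,\Xi'+|r|\,\Xi'' .
\]
By the Riemann-Lebesgue lemma, $p^2$ times the integral over $r$ tends to $-2\Xi(0)$. Dominated convergence in $t$ then gives Eq.~(\ref{eq_pair}), with $\Pi(x,y)=N(N-1)\int f(x)^2f(y)^2\phi^2\,dt$.

This expression is the coefficient of $(x_1-x_2)(y_1-y_2)$ in the fermionic density matrix $\det K(x_a,y_b)$, when $x_1,x_2\to x$ and $y_1,y_2\to y$. Expanding the determinant gives Eq.~(\ref{eq_Pi}).

At $Q=0$, an integration by parts shows that the two terms of $\Pi$ contribute equally. Since $\varphi_j'=\sqrt{j/2}\,\varphi_{j-1}-\sqrt{(j+1)/2}\,\varphi_{j+1}$,
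\[
\mathcal P(0)=8\sum_{i,j<N}\Bigl(\int\varphi_i\varphi_j'\Bigr)^2=8\sum_{j=1}^{N-1}j=4N(N-1).
\]

\begin{thebibliography}{99}
\bibitem{Girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{Review} A. Minguzzi and P. Vignolo, arXiv:2201.02362.
\bibitem{Lenard} A. Lenard, J. Math. Phys. \textbf{5}, 930 (1964); \textbf{7}, 1268 (1966).
\bibitem{FFGW} P. J. Forrester, N. E. Frankel, T. M. Garoni, and N. S. Witte, Phys. Rev. A \textbf{67}, 043607 (2003).
\bibitem{MVT} A. Minguzzi, P. Vignolo, and M. P. Tosi, Phys. Lett. A \textbf{294}, 222 (2002).
\bibitem{OD} M. Olshanii and V. Dunjko, Phys. Rev. Lett. \textbf{91}, 090401 (2003).
\bibitem{Fang} B. Fang, A. Johnson, T. Roscilde, and I. Bouchoule, Phys. Rev. Lett. \textbf{116}, 050402 (2016).
\bibitem{Tenart} A. Tenart, G. Herc\'e, J.-P. Bureik, A. Dareau, and D. Cl\'ement, Nat. Phys. \textbf{17}, 1364 (2021).
\bibitem{Mathey} L. Mathey, A. Vishwanath, and E. Altman, Phys. Rev. A \textbf{79}, 013609 (2009).
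\bibitem{Lovas} I. Lovas, B. D\'ora, E. Demler, and G. Zar\'and, Phys. Rev. A \textbf{95}, 053621 (2017).
\bibitem{BRV} B. Bonnefont, H. Rajam\"aki, and V. Vargas, arXiv:2512.19441.
\bibitem{Ring} P. Devillard, D. Chevallier, P. Vignolo, and M. Albert, Phys. Rev. A \textbf{101}, 063604 (2020), arXiv:2003.05868.
\bibitem{Trap} P. Devillard, A. Benzahi, P. Vignolo, and M. Albert, arXiv:2109.03493.
\bibitem{Krasovsky} I. V. Krasovsky, Duke Math. J. \textbf{139}, 581 (2007), arXiv:math-ph/0411016.
\bibitem{ClaeysFahs} T. Claeys and B. Fahs, SIGMA \textbf{12}, 031 (2016).
\bibitem{Fahs} B. Fahs, Commun. Math. Phys. \textbf{383}, 685 (2021).
\bibitem{Keles} A. Keles, arXiv:2508.11505.
\bibitem{VT} H. G. Vaidya and C. A. Tracy, J. Math. Phys. \textbf{20}, 2291 (1979).
\bibitem{VM} P. Vignolo and A. Minguzzi, Phys. Rev. Lett. \textbf{110}, 020403 (2013).
\bibitem{Tan} S. Tan, Ann. Phys. \textbf{323}, 2952 (2008); \textbf{323}, 2971 (2008).
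\bibitem{Macchi} O. Macchi, Adv. Appl. Probab. \textbf{7}, 83 (1975); T. Shirai and Y. Takahashi, J. Funct. Anal. \textbf{205}, 414 (2003).
\bibitem{CFWW} C. Charlier, B. Fahs, C. Webb, and M. D. Wong, arXiv:2111.08395.
\bibitem{Ladder} A. P. Magnus, J. Comput. Appl. Math. \textbf{57}, 215 (1995); Y. Chen and M. E. H. Ismail, J. Phys. A \textbf{30}, 7817 (1997).
\bibitem{BE} M. Berg\`ere and B. Eynard, arXiv:0901.3273; B. Eynard, T. Kimura, and S. Ribault, arXiv:1510.04430, Sec. 5.3.4.
\bibitem{Johansson} K. Johansson, Duke Math. J. \textbf{91}, 151 (1998).
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials} (American Mathematical Society, Providence, 1975), Sec. 7.1.
\end{thebibliography}

\end{document}
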